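\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Ds}{D\!\!\!\!/\,}
\newcommand{\SI}{\sum\!\!\!\!\!\!\!\!\int}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{QCD equation of state:\\
Heavy quark masses and power-law decoupling at four loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dependence of the QCD equation of state on the mass $M$ of a heavy quark
is derived for a weakly coupled plasma at temperatures $T\ll M$. The quark
decouples as a power of $T/M$. The leading term in the pressure is of order
$\alpha_s^3T^6/M^2$, a four-loop effect, and its coefficient is obtained in
closed form for any number of colors and light flavors. For the SU(3) gluon
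plasma, this term is $\pi\alpha_s^3T^6/(135M^2)$. The required thermal
three-gluon and four-quark condensates are evaluated at three loops, the next
power $\alpha_s^2T^8/M^4$ is determined, and consequences for quasiparticle
models are discussed.
\end{abstract}

\section{Introduction \label{sec.1}}

The quark-gluon plasma is produced in ultra-relativistic heavy-ion collisions,
and it filled the early universe. In both cases, its expansion is governed by
the equation of state (EoS). The universe cools through the top, bottom and
charm thresholds, so that one needs the pressure $p$ as a function of the
temperature $T$ and of the quark masses. Lattice QCD now provides the EoS for
physical light quarks~\cite{Lattice}, with charm~\cite{Borsanyi16}, and for
three massless flavors up to the electroweak scale~\cite{Bresciani}.

A phenomenological description of the mass dependence was given by Bluhm,
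K\"ampfer, Schulze and Seipt~\cite{Bluhm}. They inserted the quark masses into
quasiparticle dispersion relations motivated by one-loop self-energies,
extrapolated between lattice results, and continued the EoS to asymptotic
temperatures. Their effective coupling $G^2$ was assumed not to depend on the
masses. In perturbation theory, the mass dependence has been studied at order
$g^2$~\cite{Kapusta,Laine}, with ring diagrams~\cite{Graf}, and by expanding in
small masses~\cite{Gorda}. In the results of~\cite{Laine}, a flavor of mass
$M\gg T$ renormalizes the coupling and otherwise disappears like $e^{-M/T}$.
The four-loop order $g^6$ was recently completed for pure gauge
theory~\cite{Kajantie,Chala}, i.~e.~for $M=\infty$, and its $N_f^3$ term is
known for massless quarks~\cite{Gynther}. To our knowledge, no mass dependent
four-loop term of the hot QCD pressure has been published beyond those fixed by
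the matching of the coupling.

From QED it is known that virtual heavy particles also leave power corrections.
For the photon gas, these start at
$\alpha^2T^8/m_e^4$~\cite{Barton,Kong,Andersen}. Here, we show that in QCD they
start one power of $M^2$ earlier. Let $\delta p$ be the pressure of SU($N_c$)
gauge theory with $N_f$ massless flavors and one heavy flavor, minus the
pressure without the heavy flavor. Both pressures are normalized to zero at
$T=0$ and taken at the same low-energy coupling $\alpha_s=g^2/4\pi$. For
$\Lambda_{\rm QCD}\ll T\ll M$ and vanishing chemical potentials, we find
\be
\frac{\delta p}{T^4}=c_2\,\alpha_s^3\,\frac{T^2}{M^2}
+c_4\,\alpha_s^2\,\frac{T^4}{M^4}
+\mathcal{O}\!\left(g^7\frac{T^2}{M^2},\;g^6\frac{T^4}{M^4},\;
g^4\frac{T^8}{M^8}\right),
\label{eq.main}
\ee
where the remainders may contain logarithms. The coefficients are given in
Eqs.~(\ref{eq.c2}) and~(\ref{eq.c4}). The main result is $c_2$. It requires the
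thermal condensates of dimension six, which have so far been estimated near the
deconfinement temperature $T_c$ from those of dimension four~\cite{Kim}. All
statements below refer to the weak-coupling expansion.

\section{Effective interactions \label{sec.2}}

We use the Euclidean Lagrangian
$\mathcal{L}=(F^a_{\mu\nu})^2/4g^2+\bar\psi\Ds\psi$ with Hermitian
$\gamma_\mu$, $D_\mu=\partial_\mu-iA^a_\mu T^a$,
$F^a_{\mu\nu}=\partial_\mu A^a_\nu-\partial_\nu A^a_\mu+f^{abc}A^b_\mu A^c_\nu$,
$d_g=N_c^2-1$ and $C_F=d_g/2N_c$. The periodic and antiperiodic solutions of
$-\Box\Delta=\delta(x)$ are $\Delta_b$ and $\Delta_f$. In dimensional
regularization, $\delta(0)=0$, $\partial_\mu\Delta_{b,f}(0)=0$ and
\be
I_b\equiv\Delta_b(0)=\frac{T^2}{12}\,,\qquad
I_f\equiv\Delta_f(0)=-\frac{T^2}{24}\,.
\ee

Up to Boltzmann suppressed terms, the heavy quark can be integrated out at
$T=0$. Set $\mathcal{F}_{\mu\nu}=[D_\mu,D_\nu]$,
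$\mathcal{F}^3=\mathcal{F}_{\mu\nu}\mathcal{F}_{\nu\rho}\mathcal{F}_{\rho\mu}$
and $E=\frac12\gamma_\mu\gamma_\nu\mathcal{F}_{\mu\nu}$. The heat kernel
expansion~\cite{Vassilevich} of $-\ln\det(\Ds+M)$ gives at order $M^{-2}$, up to
total derivatives,
\be
\delta\mathcal{L}=\frac{1}{32\pi^2M^2}\tr\left[
-\frac{(D_\mu\mathcal{F}_{\mu\nu})^2}{60}+\frac{\mathcal{F}^3}{90}
-\frac{(D_\mu E)^2}{12}+\frac{E^3}{6}\right].
\ee
Under the color trace, the Dirac traces of $E^3$ and $(D_\mu E)^2$ are
$4\mathcal{F}^3$ and
$-2(D_\rho\mathcal{F}_{\mu\nu})^2=-4(D_\mu\mathcal{F}_{\mu\nu})^2+8\mathcal{F}^3$.
This leads to the known result (cf.~\cite{Quevillon})
\be
\delta\mathcal{L}=-\frac{(D_\mu F^a_{\mu\nu})^2}{240\pi^2M^2}
-\frac{O_G}{2880\pi^2M^2}\,,\qquad
O_G=f^{abc}F^a_{\mu\nu}F^b_{\nu\rho}F^c_{\rho\mu}\,.
\ee
The field equation reads $D_\mu F^a_{\mu\nu}=-ig^2J^a_\nu$, where
$J^a_\nu=\bar\psi\gamma_\nu T^a\psi$ is summed over light flavors. Thus, at
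order $M^{-2}$,
\be
\delta p=-\av{\delta\mathcal{L}}=\frac{1}{\pi^2M^2}\left[
\frac{\av{O_G}}{2880}-\frac{g^4\av{J^a_\mu J^a_\mu}}{240}\right].
\label{eq.dp}
\ee
An $L$-loop graph for either term is of order $g^{2L}$ and corresponds to $L+1$
loops in the full theory.

The orders $g^2$ and $g^4$ are absent. After using the field equations, every
gauge invariant scalar operator of dimension six contains at least three
fields, so that it has no one-loop expectation value. In Feynman gauge, its
two-loop graphs have integrands $\mathcal{N}/[P^2Q^2(P+Q)^2]$. For dimensional
reasons, $\mathcal{N}$ is a homogeneous quadratic polynomial in the three
denominators. Each monomial gives scaleless sum-integrals or, after relabeling,
\be
\SI_{P,Q}\frac{P\cdot Q}{P^2Q^2}=0\,,
\label{eq.zero}
\ee
which vanishes in any dimension under $P\to-P$.

This has two consequences. First, higher-order corrections to
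$\delta\mathcal{L}$ do not contribute at order $g^6$, because they multiply
vanishing expectation values. Second, the same is true of all counterterms, so
that the three-loop condensates are ultraviolet finite and scheme independent.
The argument also holds in the presence of massless adjoint scalars, i.~e.~for
any number of gauge field components. We may therefore perform the spin algebra
in four dimensions.

Soft modes, which have momenta of the order of the Debye mass $m_D\sim gT$, are
described by the dimensionally reduced theory~\cite{Braaten}. In a constant
background $A_4$, both operators in Eq.~(\ref{eq.dp}) remain at least cubic in
the fluctuations. They shift $m_D^2$ at the earliest at two loops, by
$\mathcal{O}(g^6T^4/M^2)$. The pressure then changes by
$Tm_D\,\delta m_D^2=\mathcal{O}(g^7T^6/M^2)$. The one-loop terms
$\sim g^2T^2F^2/M^2$ also enter at order $g^7$, since
$\av{F^2}_{\rm soft}\sim g^2Tm_D^3$. Finally,
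$\av{O_G}_{\rm soft}\sim g^4T^2m_D^4$ is of order $g^8$. Hence $c_2$ follows
from unresummed three-loop condensates.

\section{Three-gluon condensate \label{sec.3}}

In terms of 't~Hooft symbols, write
$F^a_{\mu\nu}=\eta^i_{\mu\nu}X^a_i+\bar\eta^i_{\mu\nu}\bar X^a_i$. Then
\be
(F^a_{\mu\nu})^2=4(X^2+\bar X^2)\,,\qquad
O_G=4f^{abc}\epsilon_{ijk}\left(X^a_iX^b_jX^c_k
+\bar X^a_i\bar X^b_j\bar X^c_k\right).
\ee
By parity, $X$ and $\bar X$ contribute equally. As $X^2-\bar X^2$ is a total
derivative, the gauge action can be replaced by $(2/g^2)\int X^2$ in
perturbation theory, cf.~\cite{Chalmers}. In Landau gauge, consider
\be
W(v)=\ln\Big\langle\exp\Big[-\frac{2v}{g^2}\sum_{i=1}^3X^i_i(0)\Big]\Big\rangle
=w_2v^2+w_3v^3+\dots\,,
\ee
where the color index runs over the standard SU(2) subgroup. Color and rotation
invariance imply $\av{X^a_iX^b_j}=C_2\delta^{ab}\delta_{ij}$ and
$\av{X^a_iX^b_jX^c_k}=C_3f^{abc}\epsilon_{ijk}$ at coinciding points. Thus,
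$w_2=6C_2/g^4$, $w_3=-8C_3/g^6$, and
\be
\av{(F^a_{\mu\nu})^2}=4d_g\,g^4w_2\,,\qquad
\av{O_G}=-6N_cd_g\,g^6w_3\,.
\label{eq.w}
\ee

The source completes a square in the action, up to a term $\propto\delta(0)$.
The saddle point therefore has zero action and obeys
$X^a_i=-\frac12v\,\delta^a_i\,\delta(x)$. At leading order, $W$ is given by the
one-loop determinants in this background. The background follows from the
ansatz~\cite{Ansatz}
\be
A^a_\mu=-\eta^a_{\mu\nu}\partial_\nu\phi\,,\qquad \phi=\ln\Phi\,,
\ee
for which $\partial_\mu A^a_\mu=0$ and $X^a_i=\frac12\delta^a_i\,\Box\Phi/\Phi$.
We need $\Box\Phi/\Phi=-v\,\delta(x)$, which is solved, as a power series in
$v$, by
\be
\Phi=1+\tilde v\,\Delta_b(x)\,,\qquad
\tilde v=v\,\Phi(0)=\frac{v}{1-vI_b}\,.
\ee

We start with one fundamental Dirac flavor. Its boundary condition is left open,
i.~e.~$(\Delta,I)$ stands for $(\Delta_f,I_f)$ or $(\Delta_b,I_b)$. Its
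contribution to $W$ is $\ln\det(-\Ds^{\,2})$ restricted to one chirality, and
only the color doublet feels the background. Let $\vec\tau$ and $\vec\sigma$ be
the color and spin Pauli matrices, $\tau_\mu=(-i\vec\tau,1)$ and
$\bar\tau_\mu=(i\vec\tau,1)$. Then
$D_\mu=\partial_\mu+\frac14(\bar\tau_\mu\tau_\nu-\bar\tau_\nu\tau_\mu)
\partial_\nu\phi$. As for instanton propagators~\cite{Brown}, it is useful to
introduce the factorized operator
\begin{align}
H&=-\Phi^{1/2}\,(\bar\tau\cdot\partial)\,\Phi^{-1}\,(\tau\cdot\partial)\,
\Phi^{1/2}\nonumber\\
&=-\Box-\tfrac12(\bar\tau_\mu\tau_\nu-\bar\tau_\nu\tau_\mu)
(\partial_\nu\phi)\partial_\mu-\tfrac12\Box\phi+\tfrac14(\partial\phi)^2\,.
\label{eq.H}
\end{align}
Comparison gives $-D^2=H+\frac12\Box\Phi/\Phi$. For the chirality that couples
to $X$,
\be
-\Ds^{\,2}=-D^2-X^a_i\sigma^i\tau^a=H-2v\,\delta(x)P_0\,,\qquad
P_0=\tfrac14(1-\vec\sigma\cdot\vec\tau)\,,
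\label{eq.D2}
\ee
where $P_0$ is a projector of rank one. Thus, only $\det H$ and $H^{-1}(0,0)$
are needed.

For rapidly decreasing $\phi$, the first line of Eq.~(\ref{eq.H}) yields
$\delta\ln\det H=\Tr\delta\phi-\Tr\delta\phi=0$. All vertex functions of
$\ln\det H$ with two or more legs therefore vanish identically. The term with
one leg is a total derivative. It survives here because our $\phi$ falls off
only like $\tilde vT/4\pi r$ in the spatial directions. With four spin and color
components, and relative to the free determinant,
\be
\ln\det H=-2I\int d^4x\,\Box\phi=2I\tilde v\,.
\label{eq.detH}
\ee
Inverting Eq.~(\ref{eq.H}) factor by factor, one finds a multiple of the unit
matrix,
\be
H^{-1}(0,0)=\frac{1}{\Phi(0)}\int d^4x\,\Phi\,(\partial\Delta)^2
=\frac{I+\tilde v\,(I_bI-\frac12I^2)}{\Phi(0)}=I-\tfrac12vI^2\,,
\label{eq.G00}
\ee
where we used
\be
(\partial\Delta)^2=\tfrac12\Box\Delta^2+I\,\delta(x)\,.
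\label{eq.id}
\ee
According to Eq.~(\ref{eq.D2}), the flavor contributes
$\ln\det H+\ln[1-2vH^{-1}(0,0)]$. By Eqs.~(\ref{eq.detH}) and~(\ref{eq.G00}),
this is
\begin{align}
W_D(I)&=\frac{2vI}{1-vI_b}+2\ln(1-vI)\nonumber\\
&=(2II_b-I^2)\,v^2+\left(2II_b^2-\tfrac23I^3\right)v^3+\dots\,.
\label{eq.WD}
\end{align}

Gluon and ghost loops can be traded for a fermion loop by a supersymmetry Ward
identity, as is customary for scattering amplitudes~\cite{SWI}. Replace the
quarks by one adjoint Majorana fermion $\chi$ with \emph{periodic} boundary
conditions. This leaves the gluon and ghost graphs unchanged and makes the
theory supersymmetric. One chiral half of the supersymmetry acts as
$\delta\chi^a\propto X^a_l\sigma^l\varepsilon$, while $\delta X^a_i$ is
proportional to the field equation $\delta S/\delta\chi^a$. The gauge invariant
operator $f^{abc}\epsilon_{ijk}\,\sigma^i\chi^aX^b_jX^c_k$ has a variation with
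zero expectation value. The field equation terms in this variation are
$\propto\delta(0)$, and the spinor trace of the remaining term gives
$\av{f^{abc}\epsilon_{ijk}X^a_iX^b_jX^c_k}=0$. Likewise, $\sigma^i\chi^aX^a_i$
gives $\av{X^2}=0$.

Consequently, gluons and ghosts cancel the Majorana loop in $w_2$ and $w_3$. A
fermion loop with at most three SU(2) legs is proportional to the Dynkin index,
so that the Majorana loop counts as $N_c$ fundamental Dirac flavors. For thermal
QCD, we obtain
\be
W=N_fW_D(I_f)-N_cW_D(I_b)+\mathcal{O}(v^4)\,.
\label{eq.W}
\ee
This means $w_2=-\frac14(4N_c+5N_f)I_b^2$ and
$w_3=-\frac1{12}(16N_c+11N_f)I_b^3$, and Eq.~(\ref{eq.w}) gives
\be
\av{O_G}=\frac{N_cd_g\,(16N_c+11N_f)}{3456}\,g^6T^6\,.
\label{eq.OG}
\ee

Two independent checks are available. First, $w_2$ implies
$g^2\partial p/\partial g^2=\av{F^2}/4g^2=-d_g(4N_c+5N_f)g^2T^4/576$. This is
the known two-loop pressure~\cite{Kapusta}.

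Second, the gluonic part of $w_3$ can be tested without supersymmetry. The
one-loop density of instantons of size $\rho$ in hot pure gauge theory
is~\cite{GPY}
\be
dn\propto\rho^{11N_c/3-5}\exp\left[-\tfrac23N_c\lambda^2
-\left(1+\tfrac16N_c\right)12A(\lambda)\right]d\rho\,,\qquad\lambda=\pi\rho T\,.
\label{eq.GPY}
\ee
Here, $12A$ is the thermal part of $\int d^4x\,(\partial\phi)^4/16\pi^2$ for
$\tilde v=4\pi^2\rho^2$. Near its center, the configuration is a vacuum
instanton of size $\bar\rho$, where $\bar\rho^2=\rho^2/(1+\lambda^2/3)=v/4\pi^2$.
The remaining terms in $\Phi$ are harmonic polynomials, which drop out at linear
order upon angular integration. Hence $12A=\ln(\bar\rho^2/\rho^2)$ through order
$\lambda^6$. In terms of $\bar\rho$, Eq.~(\ref{eq.GPY}) becomes
\be
dn\propto\bar\rho^{\,11N_c/3-5}\,e^{-2N_c\lambda^2/3}
\left(1+\lambda^2/3\right)^{2N_c}d\bar\rho
=\bar\rho^{\,11N_c/3-5}\,e^{-N_cW_D(I_b)}\,d\bar\rho\,.
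\ee
A small instanton acts on slowly varying fields as the exponential that defines
$W$~\cite{CDG} (cf.~\cite{Velkovsky} for $T>0$). Its thermal factor should thus
be $e^W$, which agrees with Eq.~(\ref{eq.W}) at orders $v^2$ and $v^3$.

\section{Four-quark condensate \label{sec.4}}

The free quark propagator $S=-\gamma_\mu\partial_\mu\Delta_f$ vanishes at $x=0$.
At order $g^2$, both quark lines attached to a four-quark operator must
therefore carry one end of the exchanged gluon. Each line gives
\be
S(-x)\gamma_\nu S(x)=-t_{\nu\rho}(x)\gamma_\rho\,,\qquad
t_{\mu\nu}=2\partial_\mu\Delta_f\,\partial_\nu\Delta_f
-\delta_{\mu\nu}(\partial\Delta_f)^2\,.
\ee
Two closed loops yield
$\tr(\gamma_\mu\gamma_\rho)\tr(\gamma_\mu\gamma_\sigma)=16\delta_{\rho\sigma}$,
and one closed loop yields
$-\tr(\gamma_\mu\gamma_\rho\gamma_\mu\gamma_\sigma)=8\delta_{\rho\sigma}$. The
exchange has the weight $-\frac12g^2\int\!\!\int J\Delta_bJ$, and its ends can
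be assigned in two ways. For any color-flavor matrix $\Theta$, it follows that
\be
\av{(\bar\psi\gamma_\mu\Theta\psi)^2}=-g^2\mathcal{K}T^6\sum_b\left[
(\tr\Theta T^b)^2+\tfrac12\tr(\Theta T^b\Theta T^b)\right],
\label{eq.4q}
\ee
where
\be
\mathcal{K}T^6=16\SI_Q\frac{t_{\mu\nu}(Q)\,t_{\mu\nu}(Q)}{Q^2}\,.
\ee
For axial currents, the first term in Eq.~(\ref{eq.4q}) is absent. The case
needed in Eq.~(\ref{eq.dp}) is
\be
\av{J^a_\mu J^a_\mu}=-\frac{d_g}{4}N_f\left(N_f-\frac1{2N_c}\right)
g^2\mathcal{K}T^6\,.
\label{eq.JJ}
\ee

The tensor $t_{\mu\nu}$ is transverse. With $Q=(\vec q,q_4)$, $t=t_{\mu\mu}$ and
$u=(Q^2/q^2)\,t_{44}-t/3$, one has
$t_{\mu\nu}t_{\mu\nu}=\frac13t^2+\frac32u^2$. By Eq.~(\ref{eq.id}),
$t=-2I_f+Q^2B$, where $B$ is the Fourier transform of $\Delta_f^2$. Partial
integration gives $\int\Delta_f^2(\partial\Delta_f)^2=I_f^3/3$, so that
\be
\SI_Q\frac{t^2}{Q^2}=4I_f^2I_b-4I_f^3+\frac43I_f^3=\frac{T^6}{1296}\,.
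\label{eq.t2}
\ee

For $u$, we use spatial Fourier transforms, following Arnold and
Zhai~\cite{AZ}. In units $2\pi T=1$, the propagator at half-integer frequency
$p_4$ is $e^{-|p_4|r}/4\pi r$. For $n=|q_4|$, the sums over $p_4$ are elementary
and give
\be
B(n,r)=\frac{T\,b}{(4\pi r)^2}\,,\qquad
t_{44}(n,r)=\frac{T}{(4\pi r)^2}\left[\Big(\frac br\Big)'
-\Big(\frac{n^3}{3}+\frac n6\Big)e^{-nr}\right]
\ee
with $b=e^{-nr}(n+1/\sinh r)$. The vacuum parts follow by replacing
$\sinh r\to r$ and omitting $n/6$. They are O(4) covariant and do not contribute
to $u$. Define
\be
h(r)=\frac1{r\sinh r}-\frac1{r^2}+\frac16\,,\qquad y(r)=e^{-nr}h(r)\,,
\ee
where $h=\mathcal{O}(r^2)$ at small $r$, and $n=0$ is understood as $n\to0^+$.
In terms of spherical Bessel functions, the thermal parts are
\be
t_{44}=\frac{Tq}{4\pi}\int_0^\infty\!dr\,j_1(qr)\,y\,,\qquad
t=\frac{TQ^2}{4\pi}\int_0^\infty\!dr\,r\,j_0(qr)\,y\,.
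\ee
The constant $1/6$ in $h$ accounts for the term $-2I_f$ in $t$. As
$3j_1(x)/x-j_0(x)=j_2(x)$,
\be
u=\frac{TQ^2}{12\pi}\int_0^\infty\!dr\,r\,j_2(qr)\,y\,.
\ee
The Parseval relation for this Hankel transform yields
\begin{align}
\int\!\frac{d^3q}{(2\pi)^3}\frac{u^2}{Q^2}
&=\frac{T^2}{9(4\pi)^3}\int_0^\infty\!dr
\left(y'^2+\frac{6y^2}{r^2}+n^2y^2\right)\nonumber\\
&=\frac{T^2}{9(4\pi)^3}\int_0^\infty\!dr\,e^{-2nr}
\left(h'^2+\frac{6h^2}{r^2}\right).
\end{align}
Summing over $q_4$ and restoring units, we arrive at a convergent and positive
integral,
\be
\SI_Q\frac{u^2}{Q^2}=\frac{T^6}{72}R\,,\qquad
R=\int_0^\infty\!dr\,\coth r\left(h'^2+\frac{6h^2}{r^2}\right).
\ee
Together with Eq.~(\ref{eq.t2}), this gives $\mathcal{K}=1/243+R/3$.

With $C=\coth r$ and $c=1/\sinh r$, the integrand of $R$ equals
\begin{align}
&\frac{8C''+C''''}{24r^2}-\frac{2C'+C'''}{3r^3}+\frac{7C''}{2r^4}
+\left(\frac{10}{r^6}-\frac2{r^4}+\frac1{6r^2}\right)C\nonumber\\
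&\qquad-\frac{2(c+c'')}{r^4}+\left(\frac{16}{r^5}-\frac2{r^3}\right)c'\,.
\end{align}
We multiply by $r^z$ and integrate term by term, using the analytic continuation
of
\begin{align}
\int_0^\infty\!dr\,r^aC^{(k)}&=(-1)^k\,2^{k-a}\,\Gamma(a+1)\,\zeta(a+1-k)\,,
\nonumber\\
\int_0^\infty\!dr\,r^ac^{(k)}&=(-1)^k\,(2-2^{k-a})\,\Gamma(a+1)\,\zeta(a+1-k)\,.
\end{align}
The result is $R=\lim_{z\to0}\Gamma(z-1)\sum_{l=1,3,5}a_l(z)\,\zeta(z-l)$,
where, up to $\mathcal{O}(z^2)$,
\begin{gather}
a_1=\tfrac23-\tfrac23z\ln2\,,\qquad
a_3=\tfrac{40}3+\left(\tfrac{34}9-16\ln2\right)z\,,\nonumber\\
a_5=14+\left(\tfrac{76}{15}-\tfrac{40}3\ln2\right)z\,.
\end{gather}
The pole of $\Gamma(z-1)\simeq-1/z$ cancels, as it must, because
$\sum_la_l(0)\zeta(-l)=-\frac1{18}+\frac19-\frac1{18}=0$. The finite part gives
\be
\mathcal{K}=\frac{11}{34020}+\frac{47\ln2}{5670}-\frac29\zeta'(-1)
-\frac{40}9\zeta'(-3)-\frac{14}3\zeta'(-5)\approx0.021598\,.
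\label{eq.K}
\ee

\section{Equation of state at asymptotic quark masses \label{sec.5}}

Inserting Eqs.~(\ref{eq.OG}) and~(\ref{eq.JJ}) into Eq.~(\ref{eq.dp}), we obtain
the four-loop coefficient in Eq.~(\ref{eq.main}),
\be
\boxed{\;c_2=\pi d_g\left[\frac{N_c(16N_c+11N_f)}{155520}
+\frac{\mathcal{K}}{15}\,N_f\Big(N_f-\frac1{2N_c}\Big)\right].\;}
\label{eq.c2}
\ee
It is positive for all $N_c\ge2$ and all integers $N_f\ge0$. For $N_c=3$ and
$N_f=0$, it equals $\pi/135$.

The next power of $T/M$ appears already at order $g^4$. At this order, there are
two light loops besides the heavy one. Terms with a single distribution function
vanish, since the vacuum self-energies vanish on the light cone. The rest has
the familiar form~\cite{DMB}
\be
\delta p=\frac12\sum_{i,j}\int\!\frac{d^3k}{(2\pi)^32k}
\frac{d^3k'}{(2\pi)^32k'}\,n_i(k)\,n_j(k')\,{\rm Re}\,\mathcal{M}_{ij}(\hat s)\,,
\label{eq.fwd}
\ee
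where $i,j$ label the light states and $\mathcal{M}_{ij}$ is the forward
amplitude with one heavy loop (cf.~\cite{Cheung} for the link to dispersive
positivity). Octet exchange in the $t$ channel drops out of the color sum. This
leaves $gg$ pairs and quark or antiquark pairs of equal flavor. The constant
term of $\mathcal{M}$ is absorbed in the matching of $\alpha_s$, and odd powers
of $\hat s$ cancel by crossing. Thus, only the powers $(T/M)^{4k}$ occur in
$\delta p/T^4$ at order $g^4$, in line with Eq.~(\ref{eq.zero}).

The coefficient of $\hat s^2$ follows from a dispersion relation. The spin and
color averaged Born cross sections for heavy pair production
are~\cite{Combridge}
\begin{align}
\sigma_{gg}&=\frac{\pi\alpha_s^2}{d_g\hat s}\int_0^\beta\!dy
\left(\frac{4C_F}{w}-N_c\right)\left(1-\frac w2+x-\frac{x^2}{w}\right),
\nonumber\\
\sigma_{q\bar q}&=\frac{\pi\alpha_s^2d_g}{3N_c^2\hat s}\,\beta
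\left(1+\frac x2\right),
\end{align}
with $x=4M^2/\hat s=1-\beta^2$ and $w=1-y^2$. The averaged $gg$ amplitude has
two cuts, and each quark amplitude has one. Their coefficients of $\hat s^2$ are
\begin{align}
b_g&=\frac2\pi\int\!\frac{d\hat s}{\hat s^2}\,\sigma_{gg}
=\frac{\alpha_s^2}{8d_gM^4}\int_0^1\!dy\left(\frac{4C_F}w-N_c\right)
\left(\frac{w^2}2-\frac{w^3}6\right)\nonumber\\
&=\frac{\alpha_s^2}{2d_gM^4}\left(\frac{11C_F}{45}-\frac{N_c}{21}\right),\\
b_q&=\frac1\pi\int\!\frac{d\hat s}{\hat s^2}\,\sigma_{q\bar q}
=\frac{\alpha_s^2d_g}{140N_c^2M^4}\,.
\end{align}
The angular average of $\hat s^2$ is $\frac{16}3k^2k'^2$. Each momentum integral
in Eq.~(\ref{eq.fwd}) then gives $\pi^2T^4/60$ for gluons and $7/8$ of this for
quarks. There are $(2d_g)^2$ gluon pairs and $N_f(4N_c)^2$ quark pairs, so that
\be
c_4=\pi^4d_g\left[\frac1{675}\left(\frac{11C_F}{45}-\frac{N_c}{21}\right)
+\frac{7N_f}{108000}\right].
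\label{eq.c4}
\ee
The photon gas corresponds to $N_f=0$, $d_gC_F\to2$ and no $N_c$ term. This
reproduces the known value $22\pi^4/30375$~\cite{Barton,Kong}. For $N_c=3$,
Eqs.~(\ref{eq.c2}) and~(\ref{eq.c4}) give
\begin{center}
\begin{tabular}{c|cccc}
$N_f$ & 0 & 3 & 4 & 5\\ \hline
$c_2$ & 0.0233 & 0.347 & 0.599 & 0.924\\
$c_4$ & 0.211 & 0.363 & 0.413 & 0.464
\end{tabular}
\end{center}
The four-loop term is the larger one for $T^2/M^2<\alpha_sc_2/c_4$. For
$N_f=3,4,5$, this means roughly $T/M\lesssim\sqrt{\alpha_s}$.

Light quark masses $m_q$ and chemical potentials $\mu_q$ of order $gT$ or less
can be included with the same accuracy. They matter only in the two-loop value
of $\av{J^a_\mu J^a_\mu}$, because all other changes are of higher order in $g$.
Now $S(0)=-\frac1{24}T^2(m_q+2\mu_q\gamma_4)$ and
$\av{J^a_\mu J^a_\mu}=-\frac12d_g\sum_q\tr[\gamma_\mu S(0)\gamma_\mu S(0)]$.
According to Eq.~(\ref{eq.dp}), one has to add
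\be
\frac{d_g\,\alpha_s^2}{1080}\sum_{q=1}^{N_f}\frac{m_q^2-2\mu_q^2}{M^2}
\ee
to the right-hand side of Eq.~(\ref{eq.main}).

If $\alpha_s\ln(M/T)$ is not small, the operators must be evolved from $M$ to
$2\pi T$. For $N_f=0$, only $O_G$ is present. Its coefficient $c_G$ obeys
$d\ln c_G/d\ln\mu=12N_cg^2/16\pi^2$ in our normalization~\cite{Alonso}, while
$d\ln g^2/d\ln\mu=-\frac{22}3N_cg^2/16\pi^2$. To leading logarithmic accuracy,
the SU(3) result thus becomes
\be
\delta p=\frac{\pi}{135}\,\alpha_s^3(2\pi T)
\left[\frac{\alpha_s(M)}{\alpha_s(2\pi T)}\right]^{18/11}\frac{T^6}{M^2}\,.
\ee
For $N_f>0$, vector and axial four-quark operators mix. We do not carry out this
evolution, but Eq.~(\ref{eq.4q}) supplies the condensates it requires.

\section{Scaling properties of the equation of state \label{sec.6}}

For the entropy density $s=dp/dT$ and the interaction measure $e-3p$,
Eq.~(\ref{eq.main}) implies
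\begin{align}
\frac{\delta s}{T^3}&=6c_2\alpha_s^3\frac{T^2}{M^2}
+8c_4\alpha_s^2\frac{T^4}{M^4}\,,\label{eq.ds}\\
\frac{\delta(e-3p)}{T^4}&=2c_2\alpha_s^3\frac{T^2}{M^2}
+4c_4\alpha_s^2\frac{T^4}{M^4}\,.
\end{align}
The running of $\alpha_s$ is of higher order. Thus, $p$, $s$ and $e-3p$ all
approach their $M=\infty$ limits from above.

In the quasiparticle model of~\cite{Bluhm} with the mass dependent gluon
self-energy (Fit~2 there), a heavy flavor enters through its own partial entropy
and through a thermal integral in the gluon mass. Both are exponentially small.
With a mass independent $G^2(T/T_c)$, the model therefore cannot reproduce
Eq.~(\ref{eq.ds}). At weak coupling, its entropy density is
$s=s_{SB}-d_g(4N_c+5N_f)\,G^2T^3/144+\mathcal{O}(G^3)$, where $s_{SB}$ is the
Stefan-Boltzmann value. Matching the leading power then fixes the mass
dependence that was neglected in~\cite{Bluhm},
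\be
\delta G^2=-\frac{864\,c_2}{d_g(4N_c+5N_f)}\,\alpha_s^3\,\frac{T^2}{M^2}\,.
\ee
For the SU(3) gluon plasma, this is $-\pi\alpha_s^3T^2/(15M^2)$.

The power term has to be compared with the pressure of real heavy quarks,
$p_Q/T^4\simeq4N_c(M/2\pi T)^{3/2}e^{-M/T}$. For $N_c=3$, $N_f=4$ and
$\alpha_s=0.2$, the two are equal at $M/T\approx14$, where each contributes
about $2\cdot10^{-5}$ to $p/T^4$. The power law thus controls decoupling far
below a threshold, but it is numerically small. It does not describe the region
$T\sim M$. Moreover, the correction of relative order $g$, which is not
computed here, may be sizable at realistic couplings.

\section{Conclusion \label{sec.7}}

We have determined the leading dependence of the weak-coupling QCD equation of
state on a large quark mass. At zero chemical potential and for massless light
flavors, the term $T^6/M^2$ in the pressure vanishes through three loops. At
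four loops, it is positive and given by Eqs.~(\ref{eq.K}) and~(\ref{eq.c2}). For
$M/T\to\infty$, it dominates both the $T^8/M^4$ term and the Boltzmann term. The
derivation also yields the leading perturbative three-gluon and four-quark
condensates of the plasma, Eqs.~(\ref{eq.OG}) and~(\ref{eq.4q}), and the mass
dependence that the effective coupling of a quasiparticle model needs in this
limit.

\end{document}
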